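\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}

\title{Almost prime tuples by the one-dimensional sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cP$ be the product of an admissible $k$--tuple of linear forms. Lewulis showed that $\Omega(\cP(n))\le 14$ infinitely often if $k=5$, and he obtained bounds for $4\le k\le 10$ under $GEH[2/3]$. We give a short proof of all these results. It uses the classical Selberg weights $\mu(d)\log^{k+1}(R/d)$ and a single Euler product, and it ends with a closed formula which can be evaluated by hand.
\end{abstract}

\section{Introduction}

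\subsection{State of the art}

Consider distinct linear forms $L_i(n)=A_in+B_i$, $1\le i\le k$, with integer coefficients and $A_i>0$, and write $\cP=L_1\cdots L_k$. The forms make up an \emph{admissible} $k$--tuple if no prime divides every value of $\cP$. One looks for small numbers $\rho_k$ such that
\begin{equation}\label{goal}
\liminf_{n\to\infty}\Omega(\cP(n))\le\rho_k
\end{equation}
for all admissible $k$--tuples. The prime $k$--tuples conjecture predicts that $\rho_k=k$ is allowed. Chen's method \cite{Chen} gives $\rho_2=3$, and Maynard \cite{May3,MayK} obtained the following values.
\begin{center}
Table A.\\[1mm]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$k$&3&4&5&6&7&8&9&10\\\hline
$\rho_k$&7&11&15&18&22&26&30&34\\\hline
\end{tabular}
\end{center}

Lewulis \cite{Lew18} lowered $\rho_5$ to $14$ and found conditional improvements for $4\le k\le10$ (Theorem \ref{MAIN} below). He used a multidimensional sieve and sorted the values $L_i(n)$ by their number of prime factors. For $k=5$ this leads to more than a thousand multiple integrals, which were evaluated by computer.

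The closest work to ours is his later paper \cite{Lew23}. It simplifies that argument considerably by establishing an asymptotic formula for sieve sums containing $\Omega$, and it also contains stronger bounds which we do not pursue. Its proof still uses multidimensional weights, an equidistribution theorem for products of $r$ primes, a separate estimate for the values of $\cP$ which are not square-free, and numerically optimised polynomials. We shall need none of these.

\subsection{Distributional claims on arithmetic functions}

For an arithmetic function $h$ we put
\[
\Delta(h;x,q)=\max_{(a,q)=1}\Bigg|\sum_{\substack{m\le x\\ m\equiv a\bmod q}}h(m)-\frac1{\varphi(q)}\sum_{\substack{m\le x\\(m,q)=1}}h(m)\Bigg|.
\]
We say that $h$ \emph{has level} $\theta$ if $\sum_{q\le x^{\theta_0}}\Delta(h;x,q)\ll x(\log x)^{-C}$ for all fixed $\theta_0<\theta$ and $C$.

\begin{conj}[Generalised Elliott--Halberstam conjecture, {$GEH[\theta]$}]
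Fix $\epsilon>0$, and let $x=NM$ with $N,M\ge x^\epsilon$. Let $\alpha,\beta$ be real sequences supported on $[N,2N]$ and $[M,2M]$, with $\alpha(m),\beta(m)\ll(\tau(m)\log x)^{O(1)}$. Suppose that
\[
\Delta(\beta\mathbf 1_{(\cdot,r)=1};2M,q)\ll\tau(qr)^{O(1)}M(\log x)^{-C}
\]
for all $q,r\ge1$ and every fixed $C$. Then, for every fixed $C$,
\[
\sum_{q\le x^\theta}\Delta(\alpha*\beta;4x,q)\ll x(\log x)^{-C}.
\]
\end{conj}

This is the formulation of \cite[Claim 2.6]{Pol}. The one in \cite{Lew18} carries an additional divisor weight and an additional maximum, so it implies ours. We quote two standard facts. The first is due to Motohashi \cite{Mot}, and the second comes from Vaughan's identity; see \cite[Theorem 2.8 and Proposition 2.7]{Pol}.

\begin{theorem}\label{known}
\textup{(i)} $GEH[\theta]$ is true for $0<\theta<1/2$.

\textup{(ii)} If $0<\theta<1$ and $GEH[\theta_0]$ holds for all $\theta_0<\theta$, then the von Mangoldt function $\Lambda$ has level $\theta$.
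\end{theorem}

Apart from these, we use only textbook results such as the theorems of Mertens and Siegel--Walfisz.

\subsection{The main result and key ingredients of its proof}

Our aim is a new proof of the main theorem of \cite{Lew18}.

\begin{theorem}[Main Theorem]\label{MAIN}
Every admissible $5$--tuple satisfies \eqref{goal} with $\rho_5=14$. If $GEH[2/3]$ is true, then every admissible $k$--tuple with $4\le k\le10$ satisfies \eqref{goal} with $\rho_k$ as in Table B.
\end{theorem}
\begin{center}
Table B.\\[1mm]
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$k$&4&5&6&7&8&9&10\\\hline
$\rho_k$&10&13&17&20&24&28&32\\\hline
\end{tabular}
\end{center}

We compute the mean of $\Omega(L_j(n))$ against Selberg weights directly, from the fact that $\Omega$ itself is well distributed in arithmetic progressions. Maynard \cite[Section 3]{MayK} mentions this route, but sets it aside because of technical difficulties. Our main observation is that it becomes easy if $n$ is averaged with a smooth \emph{logarithmic} weight. The whole main term is then an integral of one Euler product, which treats prime factors of all sizes and multiplicities at once.

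For $\rho_5=14$ we take the sieve slightly longer than Theorem \ref{known} allows. On the small part of the weight which is out of reach, we replace $\Omega$ by a majorant whose distribution is trivial.

Several ingredients are borrowed. The majorant is Richert's logarithmic weight \cite{Ric}. The splitting of the sieve weight is the $\varepsilon$-trick of \cite{Pol}, and the idea of combining the two comes from \cite{Lew23}. The main term in Proposition \ref{mean} is a one-dimensional, logarithmically averaged counterpart of the one in \cite[Proposition 8]{Lew23}, although we derive it differently. The Fourier expansion of the weights follows \cite{GT,Pol}. The normalisation of the forms and the exponent $k+1$ go back to Heath-Brown \cite{HB}.

\subsection{Notation}

Throughout, $k\ge2$ and $p$ is a prime. The function $\Omega$ counts prime factors with multiplicity and $\omega$ counts them without it, while $\mu,\varphi,\tau$ and the convolution $*$ have their usual meanings. We write
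\[
\log_Rm=\frac{\log m}{\log R},\qquad H_m=\sum_{i=1}^m\frac1i,\qquad \partial_yF(x)=F(x)-F(x+y).
\]
The parameter $R$ tends to infinity. Implied constants may depend on the tuple and on all fixed parameters and functions.

\subsection{Constructing the sieve}

Admissibility forces $(A_i,B_i)=1$, so no two of the forms are proportional and
\[
W=\prod_iA_i\prod_{i<j}|A_iB_j-A_jB_i|
\]
is a positive integer. Choose $n_0$ with $(\cP(n_0),W)=1$ and replace $n$ by $Wn+n_0$, keeping the value of $W$. It suffices to prove \eqref{goal} for the new forms. Now each $A_i$ has the same prime divisors as $W$, and the values $L_i(n)$ are coprime to $W$ and to each other. For $p\nmid W$ the polynomial $\cP$ has exactly $k$ roots modulo $p$, and $p>k$. Hence
\[
\mathfrak S=\prod_{p\mid W}\Big(1-\frac1p\Big)^{-k}\prod_{p\nmid W}\Big(1-\frac kp\Big)\Big(1-\frac1p\Big)^{-k}>0.
\]

The sieve will use divisors up to $R$, and $n$ will be slightly larger than $R^T$.

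\begin{hyp}\label{hyp}
The fixed parameters $\theta$ and $T$ satisfy the following conditions:
\begin{enumerate}
\item $0<\theta\le2/3$, and $GEH[\theta_0]$ holds for all $\theta_0<\theta$;
\item $T\ge3$, and $\sigma:=\theta T-1$ lies in $[\frac k{k+1},1]$.
\end{enumerate}
\end{hyp}

We assume this from now on. The two cases of interest are $(\theta,T)=(\frac23,3)$ and, for $k=5$, $(\theta,T)=(\frac12,\frac{15}4)$.

Fix $\delta>0$ and a smooth function $\psi\ge0$ supported on $[T+\delta,T+2\delta]$ with $\int\psi=1$. Our logarithmic weight is
\[
V(u)=\frac{\psi(\log_Ru)}{u}.
\]
Let $\mathcal F$ be the space of smooth functions $\mathbf R\to\mathbf R$ which vanish on $[1,\infty)$. For $F\in\mathcal F$ put
\[
\lambda_F(n)=\sum_{d\mid\cP(n)}\mu(d)f(\log_Rd),\qquad f(t)=\int_t^\infty F(x)\frac{(x-t)^{k-1}}{(k-1)!}\,dx\quad(t\ge0).
\]
Thus $\lambda_F$ is linear in $F$, and $F=(-1)^kf^{(k)}$ on $[0,\infty)$. We extend $f$ to a smooth compactly supported function on $\mathbf R$. The letter $g$ denotes the function attached in the same way to $G\in\mathcal F$.

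\subsection{Sketch of the proof}

Put $w^*(y)=\max(1,\frac y{T-2})$, and let $\Omega^*$ be the completely additive function with $\Omega^*(p)=w^*(\log_Rp)$. Since $\Omega\le\Omega^*$, we have
\begin{equation}\label{split}
\Omega(L_j(n))\lambda_F(n)^2\le\Omega(L_j(n))\lambda_{F-G}(n)\lambda_{F+G}(n)+\Omega^*(L_j(n))\lambda_G(n)^2
\end{equation}
for all $F,G\in\mathcal F$. This leads us to the sums
\[
S_j(h;F,G)=\sum_{n\ge1}V(n)h(L_j(n))\lambda_F(n)\lambda_G(n).
\]
To describe them, let $d\nu(v)=v^{k-2}\,dv/(k-2)!$ and define the symmetric bilinear forms
\begin{align*}
I(F,G)&=\int_0^\infty\!\!\int_0^\infty (FG)(v+t)\,dt\,d\nu(v)=\int_0^1F(x)G(x)\frac{x^{k-1}}{(k-1)!}\,dx,\\
J(F,G)&=\int_0^\infty\Big(\int_v^\infty F\Big)\Big(\int_v^\infty G\Big)\,d\nu(v),\\
Q(F,G)&=\int_0^1I(\partial_yF,\partial_yG)\,\frac{dy}y,\\
M_{w,U}(F,G)&=Q(F,G)+\frac{w(U)}UJ(F,G)\\
&\qquad+\int_0^\infty\!\!\int_0^1(FG)(v+t)\Big(\int_1^{U-t}\frac{w(y)}y\,dy\Big)dt\,d\nu(v).
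\end{align*}
We abbreviate $I(F,F)$ to $I(F)$, and likewise for the other forms.

\begin{prop}\label{mean}
Let $F,G\in\mathcal F$ and $1\le j\le k$. As $R\to\infty$, the quantity $\mathfrak S^{-1}(\log R)^{k-1}S_j(h;F,G)$ tends to
\begin{enumerate}
\item[\textup{(a)}] $I(F,G)$, if $h=1$;
\item[\textup{(b)}] $\int\psi(U)M_{w^*,U}(F,G)\,dU$, if $h=\Omega^*$;
\item[\textup{(c)}] $\int\psi(U)M_{1,U}(F,G)\,dU$, if $h=\Omega$ and $F$ vanishes on $[\sigma,\infty)$.
\end{enumerate}
\end{prop}

Section 2 contains one lemma for the error term and one for the main term, and Section 3 deduces the proposition. In Section 4 we apply it to \eqref{split}, taking for $F$ the function $1-x$ on $[0,1]$ and for $G$ its restriction to $[\sigma,1]$.

\section{Lemmata}

\subsection{The functions $\Omega$ and $\Omega^*$ in arithmetic progressions}

\begin{lemma}\label{dist}
Let $x\ge2$.
\begin{enumerate}
\item[\textup{(i)}] For every $q$ we have $\Delta(1;x,q)\le1$ and $\Delta(\Omega^*;x,q)\ll R^{T-2}\log x$.
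\item[\textup{(ii)}] For fixed $\theta_0<\theta$ and $C\ge1$ we have
\[
\sum_{q\le x^{\theta_0}}\tau(q)^C\Delta(\Omega;x,q)\ll x(\log x)^{-C}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound is clear, and partial summation gives $\Delta(\log;x,q)\ll\log x$. The second bound then follows from the identity
\[
\Omega^*(m)=\frac{\log_Rm}{T-2}+\sum_{\substack{p^i\mid m,\ i\ge1\\p\le R^{T-2}}}\Big(1-\frac{\log_Rp}{T-2}\Big)
\]
and the general inequality
\begin{equation}\label{conv}
\Delta(\alpha*\beta;x,q)\le\sum_{r\le x}|\alpha(r)|\,\Delta(\beta;x/r,q).
\end{equation}

(ii) Trivially $\Delta(\Omega;x,q)\ll x\log x/\varphi(q)$ for $q\le x$. By the Cauchy--Schwarz inequality it is therefore enough to prove the bound, for every $C$, without the factor $\tau(q)^C$.

Let $\beta$ be the indicator function of prime powers. By Theorem \ref{known}(ii) and partial summation, $\Lambda/\log$ has level $\theta$. The difference $\beta-\Lambda/\log$ is bounded and supported on perfect powers. Up to $x$, a reduced class modulo $q\le x$ contains at most $x^{o(1)}(x^{1/2}/q+1)$ squares, and there are only $O(x^{1/3})$ higher powers altogether. Since $\theta\le2/3$, it follows that $\beta$ has level $\theta$.

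Fix $\epsilon>0$ so small that $\theta_1:=\theta_0/(1-\epsilon)<\theta$. We split the sum $\Omega(m)=\sum_{rl=m}\beta(l)$ into three parts. The terms with $r\le x^\epsilon$ are acceptable by \eqref{conv}, because $x^{\theta_0}\le(x/r)^{\theta_1}$. The terms with $l\le x^\epsilon<r$ contribute at most $x^{\theta_0+\epsilon}$ in total, because $r$ runs over an interval for each $l$; note that $\theta_0+\epsilon<1$.

The range $r,l>x^\epsilon$ is cut into boxes $(N,(1+\eta)N]\times(M,(1+\eta)M]$, where $\eta=(\log x)^{-C-2}$. There are $(\log x)^{O(1)}$ boxes with $x^{1-\epsilon}\le NM\le x/(1+\eta)^2$. By the Siegel--Walfisz theorem, $GEH[\theta_1]$ applies to each of them, and it saves an arbitrary power of $\log x$. All the remaining pairs with $rl\le x$ satisfy $rl\le4x^{1-\epsilon}$ or $rl>(1-2\eta)x$. As $\Omega(m)\ll\log x$, they contribute
\[
\ll\sum_{q\le x^{\theta_0}}\Big(\frac{\eta x}{\varphi(q)}+1\Big)\log x\ll x(\log x)^{-C}.\qedhere
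\]
\end{proof}

\subsection{The Euler product}

Let $a,b,s$ be complex numbers of real part $1$. We write $z'=z/\log R$ for any complex $z$, and put $\kappa_p=(1-p^{-a'})(1-p^{-b'})$. For $h\in\{1,\Omega,\Omega^*\}$ define
\[
Z_h=\sum_{(m,W)=1}\frac{h(m)}{m^{1+s'}}\sum_{(r,W)=1}\mu(r)^2\prod_{p\mid r}(\kappa_p-1)\prod_{\substack{p\mid r\\p\nmid m}}\frac{k-1}{p-1}.
\]
The double series converges absolutely, since $|\kappa_p-1|\le3p^{-1/\log R}$. Below, $w=1$ if $h=\Omega$ and $w=w^*$ if $h=\Omega^*$, so that $h(p)=w(\log_Rp)$ in both cases.

\begin{lemma}\label{euler}
The quantity $\frac W{\varphi(W)\mathfrak S}(\log R)^{k-1}Z_h$ is $\ll(|a||b||s|)^{O(1)}$, uniformly for large $R$. For fixed $a,b,s$ and $h=1$ it tends to
\begin{equation}\label{kernel}
\Big(\frac{ab}{a+b}\Big)^{k-1}\Big(1+\frac{ab}{s(s+a+b)}\Big).
\end{equation}
For $h=\Omega$ or $\Omega^*$ it tends to \eqref{kernel} multiplied by
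\begin{equation}\label{extra}
\int_0^\infty e^{-sy}(1-e^{-ay})(1-e^{-by})\frac{w(y)}y\,dy.
\end{equation}
\end{lemma}

\begin{proof}
We have $Z_1=\prod_pE_p$, where $E_p=1$ for $p\mid W$ and otherwise
\[
E_p=1+\frac{k-1}{p-1}(\kappa_p-1)+\kappa_p\sum_{i\ge1}p^{-i(1+s')}.
\]
We compare $Z_1$ with
\[
\Xi=\zeta(1+s')\,\xi(s)\,\xi(0)^{k-1},\qquad\text{where}\quad\xi(z)=\frac{\zeta(1+z'+a'+b')}{\zeta(1+z'+a')\zeta(1+z'+b')}.
\]
The Euler factors $\Xi_p$ of $\Xi$ satisfy $|\Xi_p|\asymp1$. For $p\nmid W$, both $E_p$ and $\Xi_p$ equal
\[
1+\frac{(k-1)(\kappa_p-1)}p+\frac{\kappa_p}{p^{1+s'}}+O(p^{-2}).
\]
Hence $E_p/\Xi_p=1+O(p^{-2})$ uniformly in $a,b,s,R$. In particular $\prod_pE_p\ll|\Xi|$, and this remains true if any one factor of the product is omitted.

For $\operatorname{Re}z\ge1$ we have $|\zeta(1+z')|^{\pm1}\ll\log R$. Using the pole of $\zeta$ when $|z'|$ is small, and the last bound otherwise, we also get $1/\zeta(1+z')\ll|z|^2/\log R$. Thus $\Xi\ll(|a||b||s|)^{O(1)}(\log R)^{1-k}$, which proves the uniform bound for $h=1$.

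Now fix $a,b,s$. Since $\zeta(1+z')\sim(\log R)/z$ and $(s+a)(s+b)=s(s+a+b)+ab$, the quantity $(\log R)^{k-1}\Xi$ tends to \eqref{kernel}. For each $p$ we have $\kappa_p\to0$ and $\Xi_p\to(1-1/p)^{k-1}$, and $E_p\to(p-k)/(p-1)$ if $p\nmid W$. By dominated convergence, $\prod_p(E_p/\Xi_p)\to\mathfrak S\varphi(W)/W$. This settles the case $h=1$.

In the other two cases $h(m)=\sum_{p^i\|m}ih(p)$, so
\[
Z_h=\sum_{p\nmid W}h(p)\kappa_p\Big(\sum_{i\ge1}ip^{-i(1+s')}\Big)\prod_{p_1\ne p}E_{p_1}.
\]
Here $h(p)\le1+\log_Rp$ and $|\kappa_p|\le2|a|\log_Rp$. Mertens' estimate
\begin{equation}\label{mertens}
\sum_{p\le R^y}\frac{\log_Rp}p=y+O\Big(\frac1{\log R}\Big)\qquad(y\ge0)
\end{equation}
therefore gives $\sum_ph(p)|\kappa_p|p^{-1-1/\log R}\ll|a|$, and the uniform bound follows.

Finally, $E_p=1+O(1/p)$ uniformly, and each $E_p$ has a non-zero limit. So for fixed $a,b,s$ and large $R$ we have $1/E_p=1+O(1/p)$ for all $p$, whence
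\[
\frac{Z_h}{Z_1}=\sum_p\frac{h(p)\kappa_p}{p^{1+s'}}+O\Big(\frac{|a|}{\log R}\Big).
\]
By \eqref{mertens} and partial summation, this tends to \eqref{extra}.
\end{proof}

\section{Proof of Proposition \ref{mean}}

\subsection{The error term}

Write $L_j(n)=An+B$. We have $\lambda_F(n)\lambda_G(n)=\sum_{r\mid\cP(n)}c(r)$, where
\[
c(r)=\sum_{[d_1,d_2]=r}\mu(d_1)\mu(d_2)f(\log_Rd_1)g(\log_Rd_2)\ll3^{\omega(r)}.
\]
The function $c$ is supported on square-free $r\le D$, with $D=R^2$ in cases (a) and (b), and $D=R^{1+\sigma}=R^{\theta T}$ in case (c). Only those $r$ which are coprime to $W$ can divide $\cP(n)$.

We take $m=L_j(n)$ as the variable of summation. Since $V'(u)\ll u^{-2}$ and the other factors in $S_j$ are $\ll n^{o(1)}$, replacing $V(n)$ by $V(m/A)$ costs $O(1/R)$.

Each $r\mid\cP(n)$ factors uniquely as $r=dq$ with $d\mid m$ and $q\mid\prod_{i\ne j}L_i(n)$. The latter condition, together with $m\equiv B\bmod A$, says that $m$ lies in one of $(k-1)^{\omega(q)}$ reduced classes modulo $Aq$. We replace the sum over each of these classes by its average over all reduced classes. Noting that $d=(r,m)$ in the resulting sum, we obtain
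\begin{multline}\label{mainterm}
S_j(h;F,G)=\frac1{\varphi(A)}\sum_{(m,W)=1}h(m)V\Big(\frac mA\Big)\sum_{(r,W)=1}c(r)\prod_{\substack{p\mid r\\p\nmid m}}\frac{k-1}{p-1}\\+O(\mathcal E+R^{-1}),
\end{multline}
where $\mathcal E$ is the total cost of the replacement.

To bound it, write $m=dm_1$ and recall that $(d,Aq)=1$. Either $h=1$, or $h(dm_1)=h(d)+h(m_1)$ with $h(d)\ll\log R$. Partial summation thus gives
\[
\mathcal E\ll\int_{R^{T+\delta}}^{R^{T+2\delta}}\sum_{dq\le D}(3k)^{\omega(dq)}\Big(\log R+\Delta\Big(h;\frac{Au}d,Aq\Big)\Big)\frac{du}{u^2}.
\]
In cases (a) and (b) the inner sum is at most $R^{T+o(1)}$ by Lemma \ref{dist}(i), so $\mathcal E\ll R^{-\delta/2}$.

In case (c) we have $D\le u^{\theta T/(T+\delta)}$. Hence $q\le(u/d)^{\theta T/(T+\delta)}$, and also $u/d\ge R$. By Lemma \ref{dist}(ii), the sum over $q$ is $\ll(3k)^{\omega(d)}(u/d)(\log R)^{-C}$ for every $C$. Summing over $d$ and integrating, we get $\mathcal E\ll(\log R)^{3k+1-C}$.

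In all cases, then, $\mathcal E\ll(\log R)^{-k}$, which is negligible.

\subsection{The main term}

Fourier inversion, applied to $e^tf(t)$, gives $f(t)=\int\hat f(a)e^{-at}\,|da|$, where the integral is over the line $\operatorname{Re}a=1$ and $\hat f$ decays faster than any power of $|a|$. Define $\hat g(b)$ and $\hat\psi(s)$ in the same way. Then
\[
c(r)=\mu(r)^2\iint\hat f(a)\hat g(b)\prod_{p\mid r}(\kappa_p-1)\,|da|\,|db|,\qquad V\Big(\frac mA\Big)=\int\hat\psi(s)\Big(\frac Am\Big)^{1+s'}|ds|.
\]
Since $A/\varphi(A)=W/\varphi(W)$, the main term of \eqref{mainterm} equals
\[
\frac W{\varphi(W)}\iiint\hat f(a)\hat g(b)\hat\psi(s)A^{s'}Z_h\,|da|\,|db|\,|ds|.
\]
The factor $A^{s'}$ is bounded and tends to $1$. By dominated convergence, it remains to integrate the limits from Lemma \ref{euler} against $\hat f(a)\hat g(b)\hat\psi(s)$. All the integrals below converge absolutely.

The expression \eqref{kernel} equals
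\[
\int_0^\infty(ab)^{k-1}e^{-(a+b)v}\Big(1+ab\iint_{0<t<u}e^{-su-(a+b)t}\,dt\,du\Big)d\nu(v).
\]
Differentiating the formula for $f$ shows that, for $x\ge0$,
\[
\int\hat f(a)a^ke^{-ax}\,|da|=F(x),\qquad\int\hat f(a)a^{k-1}e^{-ax}\,|da|=\int_x^\infty F,
\]
and similarly for $g$. Hence \eqref{kernel} integrates to
\begin{equation}\label{back}
\psi(0)J(F,G)+\int_0^\infty\!\!\iint_{0<t<u}\psi(u)\,(FG)(v+t)\,dt\,du\,d\nu(v).
\end{equation}
As $\psi$ is supported in $[3,\infty)$ and has integral $1$, this equals $I(F,G)$. This proves (a).

Inserting the factor $e^{-sy}(1-e^{-ay})(1-e^{-by})$ replaces $\psi,F,G$ in \eqref{back} by $\psi(\cdot+y),\partial_yF,\partial_yG$. Note that $\partial_yF=F$ and $\partial_yG=G$ on $[0,\infty)$ when $y\ge1$. We integrate against $w(y)\,dy/y$, putting $U=y$ in the first term and $U=u+y$ in the second. The result is
\[
\int\psi(U)\Bigg(\frac{w(U)}UJ(F,G)+\int_0^\infty\!\!\iint_{\substack{t,y>0\\t+y<U}}(\partial_yF\,\partial_yG)(v+t)\frac{w(y)}y\,dt\,dy\,d\nu(v)\Bigg)dU.
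\]
Only $t\le1$ contributes. In the range $y\le1$ we have $w(y)=1$ and the condition $t+y<U$ is automatic, so this range gives $Q(F,G)$. The range $y>1$ gives the last term in the definition of $M_{w,U}$. This proves (b) and (c).\qed

\section{Proof of the main theorem}

\subsection{Setup}

Both parts of Theorem \ref{MAIN} are special cases of the following bound.

\begin{theorem}\label{formula}
Under Hypothesis \ref{hyp}, every admissible $k$--tuple satisfies
\begin{multline*}
\frac1k\liminf_{n\to\infty}\Omega(\cP(n))\le H_{k+2}-1+\log T+\frac2{(k+3)T}\\
+\Big(\frac2{T-2}-\log\frac T{T-2}\Big)\frac{k(k+1)(k+2)}2\int_\sigma^1x^{k-1}(1-x)^2\,dx.
\end{multline*}
\end{theorem}

\begin{proof}
Suppose that $\Omega(\cP(n))\ge\rho$ for all large $n$. Let $F,G\in\mathcal F$ satisfy $0\le G\le F$, with $G=F$ on $[\sigma,\infty)$. Multiply \eqref{split} by $V(n)$ and sum over $n$ and $j$. Since $F-G$ vanishes on $[\sigma,\infty)$, Proposition \ref{mean} applies. Letting $R\to\infty$ and then $\delta\to0$, we get
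\[
\frac\rho kI(F)\le M_{1,T}(F)-M_{1,T}(G)+M_{w^*,T}(G).
\]
Put $Y=T-2$. Then $w^*(T)/T=1/Y$, and for $0\le t\le1$ we have
\[
\int_1^{T-t}\frac{dy}y\le\log T-\frac tT,\qquad\int_1^{T-t}\frac{w^*(y)}y\,dy=\log Y+\frac{2-t}Y.
\]
The first of these integrals occurs with the non-negative weight $F^2-G^2$. Therefore, with
\[
K(F)=J(F)-\int_0^\infty\!\!\int_0^1tF(v+t)^2\,dt\,d\nu(v)=J(F)-\int_0^1F(x)^2\frac{x^k}{k!}\,dx,
\]
we obtain
\begin{multline}\label{criterion}
\frac\rho kI(F)\le Q(F)+I(F)\log T+\frac{K(F)}T\\
+\Big(\frac2Y-\log\frac TY\Big)I(G)+\Big(\frac1Y-\frac1T\Big)K(G).
\end{multline}

This inequality remains valid for
\[
F(x)=\max(1-x,0),\qquad G=F\cdot\mathbf 1_{[\sigma,1]}.
\]
Indeed, take a smooth $\chi\colon\mathbf R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and apply \eqref{criterion} to
\[
F_\epsilon(x)=(1-x)\chi\Big(\frac{1-x}\epsilon\Big),\qquad G_\epsilon(x)=F_\epsilon(x)\Big(1-\chi\Big(\frac{\sigma-x}\epsilon\Big)\Big).
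\]
We have $\partial_yF_\epsilon\ll y$ uniformly in $\epsilon$, so dominated convergence lets us send $\epsilon\to0$.

The last term of \eqref{criterion} can now be dropped. Indeed, the Cauchy--Schwarz inequality gives $J(G)\le(1-\sigma)I(G)$, and $x\ge\sigma$ on the support of $G$. Hence, by Hypothesis \ref{hyp},
\[
K(G)\le\Big(1-\sigma-\frac\sigma k\Big)I(G)\le0.
\]

The other terms are instances of the beta integral
\begin{equation}\label{beta}
\int_0^1(1-x)^z\frac{x^{m-1}}{(m-1)!}\,dx=\frac1{(z+1)\cdots(z+m)}.
\end{equation}
It gives
\[
I(F)=\frac2{(k+2)!},\qquad K(F)=\frac6{(k+3)!}-\frac2{(k+3)!}=\frac2{k+3}I(F).
\]
Finally, $\partial_yF(x)=\min(y,1-x)$ for $0\le x\le1$. Integrating over $y$, and then using the derivative of \eqref{beta} at $z=2$, we find that
\begin{align*}
Q(F)&=\int_0^1(1-x)^2\Big(\frac12-\log(1-x)\Big)\frac{x^{k-1}}{(k-1)!}\,dx\\
&=\Big(\frac12+\frac13+\dots+\frac1{k+2}\Big)I(F)=(H_{k+2}-1)I(F).
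\end{align*}
Dividing \eqref{criterion} by $I(F)$ completes the proof.
\end{proof}

\subsection{The GEH case}

Under $GEH[2/3]$, Hypothesis \ref{hyp} holds with $\theta=\frac23$, $T=3$ and $\sigma=1$. The integral in Theorem \ref{formula} vanishes, so
\begin{equation}\label{gehbound}
\liminf_{n\to\infty}\Omega(\cP(n))\le k\Big(H_{k+2}-1+\log3+\frac2{3(k+3)}\Big).
\end{equation}
Using $\log3<1.0987$, we get the upper bounds in Table C.
\begin{center}
Table C.\\[1mm]
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$k$&4&5&6&7&8&9&10\\\hline
$H_{k+2}$&2.4500&2.5929&2.7179&2.8290&2.9290&3.0199&3.1033\\\hline
\eqref{gehbound}&10.58&13.88&17.35&20.97&24.71&28.57&32.54\\\hline
\end{tabular}
\end{center}
Since $\Omega$ takes integer values, we may round the last row down. This gives Table B.

\subsection{Proof of the unconditional part of Theorem \ref{MAIN}}

Let $k=5$, $\theta=\frac12$ and $T=\frac{15}4$. Then $\sigma=\frac78\ge\frac56$, so Hypothesis \ref{hyp} holds by Theorem \ref{known}(i). The quantities in Theorem \ref{formula} are
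\[
H_7-1=\frac{223}{140}<1.5929,\qquad\log\frac{15}4<1.3218,\qquad\frac2{8T}=\frac1{15}<0.0667,
\]
\[
0<\frac87-\log\frac{15}7<0.381,\qquad105\int_{7/8}^1x^4(1-x)^2\,dx=\frac{97119}{8^7}<0.0464.
\]
Consequently
\[
\frac15\liminf_{n\to\infty}\Omega(\cP(n))<1.5929+1.3218+0.0667+0.381\cdot0.0464<2.9991.
\]
Thus $\Omega(\cP(n))<15$ for infinitely many $n$, and \eqref{goal} holds with $\rho_5=14$.\qed

\end{document}
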